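\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\U}{\mathcal U}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Tk}{Tk}
\DeclareMathOperator{\code}{code}
\DeclareMathOperator{\odim}{odim}
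\DeclareMathOperator{\cdim}{cdim}
\DeclareMathOperator{\adim}{adim}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\inte}{int}

\begin{document}
\title{Extremal Embedding Dimensions of Neural Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how large the embedding dimension of a convex code on $n$ neurons can be. We construct closed convex codes whose closed embedding dimension has order $2^n/\sqrt n$, where the previously known examples had dimension at most $n$. Four maximal codewords are enough for this. In contrast, we show that every open convex code with $m$ maximal codewords has an open realization in dimension $\max\{2,m-1\}$. It follows that the largest finite open embedding dimension on $n$ neurons is $\Theta(2^n/\sqrt n)$, and that the largest finite closed embedding dimension is $2^{n-O(\log n)}$. Finally, we show that some codes need exponential dimension even when arbitrary convex sets are allowed.
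\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{place cells} discovered in \cite{okeefe} are neurons that fire when an animal is in a particular, roughly convex, part of its surroundings. Because these regions are convex, a list of the groups of cells that fire together carries geometric information. In particular, it gives a lower bound on the dimension of the space being represented. In this paper we ask how large a dimension can be forced by $n$ neurons.

A \emph{code} on $n$ \emph{neurons} is a set $\C\subseteq 2^{[n]}$ with $\emptyset\in\C$, and its elements are \emph{codewords}. Let $\U=\{U_1,\ldots,U_n\}$ be a collection of subsets of $\R^d$. The codeword of a point $p\in\R^d$ is $c_\U(p):=\{i\in[n]\mid p\in U_i\}$, and we call $\U$ a \emph{realization} of
\[
\code(\U):=\{c_\U(p)\mid p\in\R^d\}\cup\{\emptyset\}.
\]
The \emph{open embedding dimension} $\odim(\C)$ is the least $d$ for which $\C$ is realized by open convex sets in $\R^d$, or $\infty$ if there is no such $d$. The \emph{closed embedding dimension} $\cdim(\C)$ is defined in the same way with closed convex sets, and $\adim(\C)$ with arbitrary convex sets. A code is \emph{open convex} or \emph{closed convex} when the corresponding dimension is finite.

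Convex codes were introduced in \cite{neuralring}, and bounding their embedding dimensions is one of the basic problems of \cite{whatmakes}. Its extremal form is the following: how large can a finite embedding dimension be for a code on $n$ neurons? The answer is less than $2^n$, since we can pick one point for each nonempty codeword and restrict the realization to the affine span of these points. We recall what is known beyond this.

For open sets, Cruz, Giusti, Itskov, and Kronholm \cite{openclosed} proved that $\odim(\C)\le\max\{2,m-1\}$ when $\C$ has $m$ maximal codewords and contains all of their intersections. Johnston, Shiu, and Spinner \cite{threemax} proved the same bound for all open convex codes with $m\le 3$. Jeffs \cite{phenomena} showed that the bound of \cite{openclosed} is attained, and constructed codes on $n$ neurons whose open embedding dimension is $\binom{n-1}{\lfloor (n-1)/2\rfloor}$.

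These exponential examples say little about closed sets. They are closed under intersection, and \cite{phenomena} shows that all such codes have closed embedding dimension at most $n$. Closed embedding dimension is known to be badly behaved in other ways: it can jump by any amount when one non-maximal codeword is added \cite{nonmonotone}, and it can exceed the open embedding dimension by any amount \cite{vectors}. But in those examples the dimension grows only linearly with the number of neurons. As Lienkaemper records in \cite[Section 3.2]{lienkaemper}, no code on $n$ neurons was known to satisfy $n<\cdim(\C)<\infty$.

For arbitrary convex sets, Franke and Muthiah \cite{everycode} showed that a code with $k$ nonempty codewords has $\adim(\C)\le k-1$. Their lower bound, from Helly's theorem, is a code on $n$ neurons with $\adim(\C)=n-1$.

Our main result is that closed embedding dimension can be exponential, and can come within a factor of order $\sqrt n$ of the trivial upper bound.

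\begin{theorem}\label{thm:closed}
For every $n\ge 4$ there is a code $\C$ on $n$ neurons with
\[
\cdim(\C)=\binom{n-2}{\lfloor (n-2)/2\rfloor}.
\]
\end{theorem}

For instance, there is a code on seven neurons with closed embedding dimension ten. In the open case it is the upper bound that was missing. We show that the bound of \cite{openclosed} holds with no hypothesis other than open convexity.

\begin{theorem}\label{thm:open}
If $\C$ is an open convex code with $m$ maximal codewords, then $\odim(\C)\le\max\{2,m-1\}$.
\end{theorem}

By Sperner's theorem, a code on $n$ neurons has at most $\binom{n}{\lfloor n/2\rfloor}$ maximal codewords. This binomial coefficient at most doubles when $n$ increases by one. So the two theorems and the open examples of \cite{phenomena} give the following answer to the extremal problem.

\begin{corollary}\label{cor:extremal}
For $n\ge4$, let $d_{\mathrm o}(n)$ and $d_{\mathrm c}(n)$ be the largest finite open and closed embedding dimensions of codes on $n$ neurons. Then
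\[
\frac12\binom{n}{\lfloor n/2\rfloor}\le d_{\mathrm o}(n)<\binom{n}{\lfloor n/2\rfloor}
\qquad\text{and}\qquad
\frac14\binom{n}{\lfloor n/2\rfloor}\le d_{\mathrm c}(n)<2^n.
\]
In particular, $d_{\mathrm o}(n)=\Theta(2^n/\sqrt n)$ and $d_{\mathrm c}(n)=2^{n-O(\log n)}$.
\end{corollary}

We prove two further results. The first shows that Theorem \ref{thm:open} has no closed analogue. The number four in it cannot be lowered, because closed convex codes with at most three maximal codewords have closed realizations in the plane \cite[Section 3]{threemax}. The second shows that exponential dimension is not a consequence of requiring the sets to be open or closed.

\begin{theorem}\label{thm:four}
For every $n\ge 11$ there is a code $\C$ on $n$ neurons with exactly four maximal codewords and
\[
\cdim(\C)=\binom{n-9}{\lfloor (n-9)/2\rfloor}.
\]
\end{theorem}

\begin{theorem}\label{thm:arbitrary}
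For all sufficiently large $n$ there is a code $\C$ on $n$ neurons with $\adim(\C)\ge 1.08^n$.
\end{theorem}

\begin{remark}
We put $\emptyset$ in $\code(\U)$ by definition. For $d\ge 1$ this gives the same realizable codes as asking for a point outside all the $U_i$, since the sets may be intersected with a large open or closed ball.
\end{remark}

Section \ref{sec:definitions} recalls the facts about trunks and morphisms that we need. In Section \ref{sec:upper} we prove Theorem \ref{thm:open} and a similar upper bound for arbitrary convex sets. Section \ref{sec:closed} proves Theorem \ref{thm:closed}, and Section \ref{sec:four} refines that construction to prove Theorem \ref{thm:four}. We prove Theorem \ref{thm:arbitrary} in Section \ref{sec:arbitrary}, and end by describing the gaps that remain.

\section{Trunks and Morphisms: Basic Definitions and Properties}\label{sec:definitions}

Our lower bounds come from studying intersections of the sets in a realization, rather than the sets themselves. For nonempty $\sigma\subseteq[n]$ we write $U_\sigma:=\bigcap_{i\in\sigma}U_i$. The combinatorial counterparts of these intersections were introduced by Jeffs.

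\begin{definition}[\cite{morphisms}]\label{def:trunk}
The \emph{trunk} of $\sigma\subseteq[n]$ in a code $\C\subseteq 2^{[n]}$ is $\Tk_\C(\sigma):=\{c\in\C\mid\sigma\subseteq c\}$. The \emph{morphism} determined by the trunks of nonempty sets $\sigma_1,\ldots,\sigma_k\subseteq[n]$ is the map $f:\C\to 2^{[k]}$ with $f(c)=\{j\in[k]\mid c\in\Tk_\C(\sigma_j)\}$.
\end{definition}

If $\U$ realizes $\C$, then $U_\sigma=c_\U^{-1}(\Tk_\C(\sigma))$. We will usually define a code by giving one realization of it. The following standard observation tells us what all other realizations have in common with that one.

\begin{proposition}\label{prop:relations}
Consider two expressions formed from $U_1,\ldots,U_n$ and $\emptyset$ by unions and intersections. Whether the first is contained in the second depends only on $\code(\U)$.
\end{proposition}

\begin{proof}
Let $\C=\code(\U)$. Replacing each $U_i$ by $\Tk_\C(\{i\})$ turns the two expressions into subsets $E$ and $F$ of $\C\setminus\{\emptyset\}$, and the original sets are $c_\U^{-1}(E)$ and $c_\U^{-1}(F)$. Every nonempty codeword is a value of $c_\U$. Hence $c_\U^{-1}(E)\subseteq c_\U^{-1}(F)$ if and only if $E\subseteq F$.
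\end{proof}

We also need the fact that morphisms do not increase embedding dimension. This is proved for open sets in \cite{morphisms}, where it is noted that the proof works for closed sets too.

\begin{proposition}[\cite{morphisms}]\label{prop:image}
Let $f$ be as in Definition \ref{def:trunk}. If $\U$ realizes $\C$, then $\{U_{\sigma_1},\ldots,U_{\sigma_k}\}$ realizes $f(\C)$. Consequently $\cdim(f(\C))\le\cdim(\C)$.
\end{proposition}

\begin{proof}
The codeword of a point $p$ in the new collection is $f(c_\U(p))$, and $f(\emptyset)=\emptyset$. If the $U_i$ are closed and convex, then so are the $U_{\sigma_j}$.
\end{proof}

\section{Using Maximal Codewords To Bound The Dimension}\label{sec:upper}

In this section we prove our upper bounds. The idea behind Theorem \ref{thm:open} is to keep only as much of a realization as is needed to see the maximal codewords. This may destroy other codewords, but it creates no new ones. We then recover the lost codewords by slicing caps off a ball, a technique from the proof of the monotonicity theorem in \cite{openclosed}.

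\begin{customthm}{\ref{thm:open}}
If $\C$ is an open convex code with $m$ maximal codewords, then $\odim(\C)\le\max\{2,m-1\}$.
\end{customthm}

\begin{proof}[Proof of Theorem \ref{thm:open}]
We may assume that $\C\neq\{\emptyset\}$. Let $\U=\{U_1,\ldots,U_n\}$ be an open convex realization of $\C$ in $\R^d$, let $M_1,\ldots,M_m$ be the maximal codewords, and put $e=\max\{2,m-1\}$. Since $m\le e+1$, there are affinely independent unit vectors $v_1,\ldots,v_m\in\R^e$. Choose an affine map $\phi:\R^e\to\R^d$ with $\phi(v_j)\in U_{M_j}$ for all $j$. Then $O_j:=\phi^{-1}(U_{M_j})$ is an open neighborhood of $v_j$. By maximality, $c_\U(\phi(x))=M_j$ for every $x\in O_j$.

For each $c\in\C$ choose an index $j(c)$ with $c\subseteq M_{j(c)}$ and a unit vector $w_c\in O_{j(c)}$. As $e\ge 2$, we can take the vectors $w_c$ to be distinct. Let $B$ be the open unit ball in $\R^e$. For small enough $\varepsilon>0$, the caps
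\[
K_c:=\{x\in B\mid\langle x,w_c\rangle\ge 1-\varepsilon\}
\]
are nonempty and pairwise disjoint, and satisfy $K_c\subseteq O_{j(c)}$. For $i\in[n]$ define
\[
V_i:=\bigl(B\cap\phi^{-1}(U_i)\bigr)\setminus\bigcup_{c\in\C,\ i\notin c}K_c.
\]
This is the intersection of $B\cap\phi^{-1}(U_i)$ with finitely many open halfspaces, so it is open and convex.

We compute the codeword of a point $x$ with respect to the $V_i$. If $x\notin B$, it is empty. If $x\in B$ lies in no cap, it is $c_\U(\phi(x))$, which belongs to $\C$. If $x\in K_c$, it is $M_{j(c)}\cap c=c$. Thus the $V_i$ realize $\C$ in $\R^e$.
\end{proof}

With arbitrary convex sets we can remove single points instead of caps. Combining this with the construction of \cite{everycode} gives a similar bound for all codes.

\begin{proposition}\label{prop:arbitraryupper}
If $\C$ has $m$ maximal codewords, then $\adim(\C)\le m+1$.
\end{proposition}

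\begin{proof}
Let $M_1,\ldots,M_m$ be the maximal codewords, and let $\Delta\subseteq\R^{m-1}$ be a simplex with vertices $v_1,\ldots,v_m$. Let $\Delta_j$ be the set of points of $\Delta$ whose last nonzero barycentric coordinate is the $j$-th. If $j\le k$, then the open segment between a point of $\Delta_j$ and a point of $\Delta_k$ lies in $\Delta_k$. So every union of sets $\Delta_j$ is convex. Let $D\subseteq\R^2$ be a closed disk, and let $V_i$ be the union of the sets $\Delta_j\times D$ with $i\in M_j$. The $V_i$ are convex, and every point of $\Delta_j\times D$ has codeword $M_j$.

For $c\in\C$ choose distinct points $z_c=(v_{j(c)},w_c)$ with $c\subseteq M_{j(c)}$ and $w_c\in\partial D$. Delete $z_c$ from $V_i$ whenever $i\notin c$. The sets stay convex, because each $z_c$ is an extreme point of $\Delta\times D$. The codeword of $z_c$ is now $c$, and no other point has changed its codeword.
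\end{proof}

\section{Sunflowers and Closed Convexity}\label{sec:closed}

Sets $P_1,\ldots,P_r$ with $r\ge2$ form a \emph{sunflower} with \emph{center} $Z$ if $P_a\cap P_b=Z$ for all $a\ne b$. The exponential open examples of \cite{phenomena} rest on the sunflower theorem of Jeffs \cite{sunflowers}, whose case $r=3$ is due to Lienkaemper, Shiu, and Woodstock \cite{obstructions}. That theorem fails for closed sets: any number of segments in the plane can share an endpoint and all meet a line that avoids it. Our observation is that one extra neuron rules out this kind of degeneracy, however large $r$ is.

We start with a form of Jeffs' theorem for closed sets with a full-dimensional center. We include a proof for completeness.

\begin{lemma}\label{lem:sunflower}
Let $P_1,\ldots,P_r$ be a sunflower of closed convex sets in a finite-dimensional real affine space $V$, and suppose that its center $Z$ has nonempty interior in $V$. If there are points $p_a\in P_a$ with $\conv\{p_1,\ldots,p_r\}\cap Z=\emptyset$, then $\dim V\ge r$.
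\end{lemma}

\begin{proof}
All interiors are taken in $V$. Note that $\dim V\ge1$, since $p_1\notin Z$. Call a closed halfspace $H\supseteq Z$ \emph{tangent} if $\partial H$ is the only supporting hyperplane of $Z$ at some point $q\in\partial Z$. A closed convex set with nonempty interior is the intersection of its tangent halfspaces \cite[Theorem 18.8]{rockafellar}.

We claim that for a tangent halfspace $H$ there is at most one index $a$ with $p_a\notin H$. Let $q$ be as above, and suppose that $p_a\notin H$. If the line through $p_a$ and $q$ missed $\inte Z$, it would lie in a hyperplane missing $\inte Z$. That would be a second supporting hyperplane at $q$. So the line contains a point $z\in\inte Z$. Since $z\in\inte H$, $q\in\partial H$, and $p_a\notin H$, the point $q$ lies strictly between $z$ and $p_a$. As $z\in\inte P_a$, we get $q\in\inte P_a$. If this held for two indices $a\neq b$, then $q\in\inte(P_a\cap P_b)=\inte Z$, which is false. This proves the claim.

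Let $Z_a$ be the intersection of the tangent halfspaces that contain $p_b$ for every $b\ne a$, with $Z_a=V$ if there are none. By the claim, every tangent halfspace is used for some $a$, and so $Z_1\cap\cdots\cap Z_r=Z$. Put $K=\conv\{p_1,\ldots,p_r\}$. The $r+1$ convex sets $K,Z_1,\ldots,Z_r$ have empty intersection. Any $r$ of them have a common point: those other than $K$ contain $Z$, and those other than $Z_a$ contain $p_a$. By Helly's theorem, $\dim V\ge r$.
\end{proof}

The next lemma expresses full-dimensionality through containments, which a code can record.

\begin{lemma}\label{lem:full}
Let $Z\subseteq P$ be convex sets and let $Y$ be a closed set. If $P\subseteq Z\cup Y$ and $Z\not\subseteq Y$, then $P\subseteq\aff Z$.
\end{lemma}

\begin{proof}
Fix $z\in Z\setminus Y$ and let $p\in P\setminus\{z\}$. Since $Y$ is closed, the points of the segment $[z,p]$ that are close to $z$ lie in $P\setminus Y\subseteq Z$. So the line through $z$ and $p$ lies in $\aff Z$.
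\end{proof}

We now fix a sunflower that will be used here and in the next section. Let $e_1,\ldots,e_r$ be the standard basis of $\R^r$, and write $s(x)=x_1+\cdots+x_r$.

\begin{definition}\label{def:model}
For $r\ge2$, define the following subsets of the cube $I=[-1,1]^r$:
\begin{align*}
P_a&=\{x\in I\mid x_b\le 0\text{ for all }b\ne a\}\qquad\text{for }a\in[r],\\
Y&=\{x\in I\mid s(x)\ge 1-r\},\\
T&=\{x\in I\mid s(x)\ge1\}.
\end{align*}
Let $\A_r$ be the code of $\{P_1,\ldots,P_r,Y,T\}$.
\end{definition}

The $P_a$ form a sunflower with center $Z=[-1,0]^r$. A point of $I$ with a positive coordinate lies in $Y$, while the corner $(-1,\ldots,-1)$ does not. Writing $Z$ for $P_1\cap P_2$, we therefore have
\begin{equation}\label{eq:basic}
P_a\cap P_b=Z\ \text{ for }a\ne b,\qquad P_a\subseteq Z\cup Y\ \text{ for all }a,\qquad Z\not\subseteq Y.
\end{equation}

\begin{example}
Let $r=3$, and let neurons $4$ and $5$ correspond to $Y$ and $T$. Omitting braces and commas in codewords, we have
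\[
\A_3=\{1234,\ 145,\ 245,\ 345,\ 123,\ 14,\ 24,\ 34,\ 45,\ 4,\ \emptyset\}.
\]
The important codeword is $123$, the only nonempty one that avoids neuron $4$. Without it the code would be closed under intersection.
\end{example}

\begin{proposition}\label{prop:model}
For every $r\ge 2$ we have $\cdim(\A_r)=r$.
\end{proposition}

\begin{proof}
The upper bound holds by definition. In the defining realization we have $T\cap Z=\emptyset$, and $e_a\in T\cap P_a$ for each $a$. Now let $\{P_1,\ldots,P_r,Y,T\}$ denote any closed convex realization of $\A_r$ in $\R^d$. By Proposition \ref{prop:relations} it satisfies \eqref{eq:basic}, and $T$ meets every $P_a$ but not $Z$. By Lemma \ref{lem:full}, all the $P_a$ lie in $V=\aff Z$. The nonempty convex set $Z$ has nonempty interior in $V$. Choose $p_a\in P_a\cap T$. The convex hull of these points lies in $T$, so it misses $Z$. Lemma \ref{lem:sunflower} gives $d\ge\dim V\ge r$.
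\end{proof}

It remains to reduce the number of neurons. As in \cite{phenomena}, we obtain the sets of the sunflower from the trunks of an antichain.

\begin{lemma}\label{lem:compress}
Let $k\ge2$ and $r=\binom{k}{\lfloor k/2\rfloor}$, and let $P_1,\ldots,P_r$ be as in Definition \ref{def:model}. There are closed convex sets $U_1,\ldots,U_k\subseteq\R^r$, each containing $[-1,0]^r$, with the following property. If $X_1,\ldots,X_\ell\subseteq\R^r$ are closed and convex, and the code of $\{P_1,\ldots,P_r,X_1,\ldots,X_\ell\}$ has closed embedding dimension $r$, then so does the code of $\{U_1,\ldots,U_k,X_1,\ldots,X_\ell\}$.
\end{lemma}

\begin{proof}
Let $\sigma_1,\ldots,\sigma_r$ be the subsets of $[k]$ of size $\lfloor k/2\rfloor$, and define
\[
U_i=\{x\in I\mid x_b\le0\text{ for all }b\text{ with }i\notin\sigma_b\}.
\]
Then $U_{\sigma_a}$ is cut out of $I$ by the inequalities $x_b\le 0$ for which $\sigma_a\not\subseteq\sigma_b$, that is, for which $b\ne a$. So $U_{\sigma_a}=P_a$.

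Let $\C$ be the code of $\{U_1,\ldots,U_k,X_1,\ldots,X_\ell\}$. Let $f$ be the morphism determined by the trunks of $\sigma_1,\ldots,\sigma_r,\{k+1\},\ldots,\{k+\ell\}$. By Proposition \ref{prop:image}, $f(\C)$ is the code of $\{P_1,\ldots,P_r,X_1,\ldots,X_\ell\}$, and $\cdim(\C)\ge\cdim(f(\C))=r$. The reverse inequality holds because $\C$ is realized in $\R^r$.
\end{proof}

\begin{customthm}{\ref{thm:closed}}
For every $n\ge 4$ there is a code $\C$ on $n$ neurons with $\cdim(\C)=\binom{n-2}{\lfloor (n-2)/2\rfloor}$.
\end{customthm}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
Apply Lemma \ref{lem:compress} with $k=n-2$, $X_1=Y$, and $X_2=T$. Its hypothesis holds by Proposition \ref{prop:model}.
\end{proof}

\section{Four Maximal Codewords: Forcing a Degenerate Intersection}\label{sec:four}

The code $\A_r$ has many maximal codewords because $T$ misses the center of the sunflower, so that each $P_a\cap T$ gives its own maximal codeword. We can merge these by letting $T$ touch the center. To keep the lower bound we must then prevent $T$ from entering the interior of the center. We do this with a second sunflower of three segments, whose center is forced to be degenerate. The use of a covering to force a segment through an intermediate set follows \cite{obstructions, morphisms}.

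\begin{definition}\label{def:four}
Let $r\ge2$, and let $I$, $P_a$, and $Y$ be as in Definition \ref{def:model}. Put $q_1=-e_1$, $q_3=-e_2$, and $q_2=(q_1+q_3)/2$. Define
\begin{gather*}
T_+=\{x\in I\mid s(x)\ge0\},\qquad T_-=\{x\in I\mid s(x)\le0\},\\
Q_j=[0,q_j]\ \text{ for }j\in[3],\qquad S=[q_1,q_3],\qquad S_1=[q_1,q_2],\qquad S_2=[q_2,q_3].
\end{gather*}
Let $\B_r$ be the code of $\{P_1,\ldots,P_r,Y,T_+,T_-,Q_1,Q_2,Q_3,S,S_1,S_2\}$.
\end{definition}

Here $Z\cap T_+=\{0\}$ and $e_a\in P_a\setminus T_-$, and the function $s$ equals $-1$ on $S$. So in addition to \eqref{eq:basic}, these sets satisfy
\begin{gather}
P_a\subseteq T_+\cup T_-\quad\text{and}\quad P_a\not\subseteq T_-\quad\text{for all }a,\label{eq:sides}\\
Q_j\subseteq Z\quad\text{and}\quad Q_i\cap Q_j=Z\cap T_+\quad\text{for all }i\ne j,\label{eq:small}\\
S=S_1\cup S_2,\quad S\cap T_+=\emptyset,\quad S_1\cap S_2\subseteq Q_2,\quad S_1\cap Q_1\ne\emptyset,\quad S_2\cap Q_3\ne\emptyset.\label{eq:segment}
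\end{gather}

\begin{proposition}\label{prop:four}
For every $r\ge2$ we have $\cdim(\B_r)=r$.
\end{proposition}

\begin{proof}
Again the upper bound holds by definition. Take any closed convex realization of $\B_r$, and use the same letters for its sets. By Proposition \ref{prop:relations} it satisfies \eqref{eq:basic}--\eqref{eq:segment}. By Lemma \ref{lem:full}, the sets $P_a$ lie in $V=\aff Z$. Let $W=Z\cap T_+$.

We first show that $W$ has empty interior in $V$. Using \eqref{eq:segment}, choose $u_1\in S_1\cap Q_1$ and $u_3\in S_2\cap Q_3$. The segment $[u_1,u_3]$ lies in $S$. It is covered by the closed sets $S_1$ and $S_2$ and meets both, so by connectedness it contains a point $u_2\in S_1\cap S_2\subseteq Q_2$. Suppose that $w$ is an interior point of $W$ in $V$, and let $E=\aff\{w,u_1,u_3\}$. By \eqref{eq:small} we have $E\subseteq V$, and the three sets $Q_j\cap E$ form a sunflower with center $W\cap E$. This center contains a neighborhood of $w$ in $E$. The convex hull of $u_1,u_2,u_3$ lies in $S$, so it misses $W$. Lemma \ref{lem:sunflower} gives $\dim E\ge3$, which is impossible since $E$ is spanned by three points.

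Let $O$ be the interior of $T_+\cap V$ in $V$. This is a convex set. It misses $Z$, since otherwise it would meet the interior of $Z$ in $V$, and $W$ would have an interior point.

Finally, $O$ meets every $P_a$. Indeed, $P_a\setminus T_-$ is nonempty by \eqref{eq:sides}, and it is relatively open in $P_a$. The interior of $P_a$ in $V$ is dense in $P_a$, so $P_a\setminus T_-$ contains a nonempty open subset of $V$. By \eqref{eq:sides} this subset lies in $T_+$, and hence in $O$.

Choose $p_a\in P_a\cap O$. The convex hull of these points lies in $O$, so it misses $Z$. A second application of Lemma \ref{lem:sunflower} gives $\dim V\ge r$.
\end{proof}

\begin{customthm}{\ref{thm:four}}
For every $n\ge 11$ there is a code $\C$ on $n$ neurons with exactly four maximal codewords and $\cdim(\C)=\binom{n-9}{\lfloor (n-9)/2\rfloor}$.
\end{customthm}

\begin{proof}[Proof of Theorem \ref{thm:four}]
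Apply Lemma \ref{lem:compress} with $k=n-9$ to the nine sets $Y$, $T_+$, $T_-$, $Q_1$, $Q_2$, $Q_3$, $S$, $S_1$, $S_2$ of Definition \ref{def:four}. By Proposition \ref{prop:four}, the resulting code $\C$ has the stated closed embedding dimension.

We find the maximal codewords from the defining realization. The origin lies in every set except $S$, $S_1$, and $S_2$. So its codeword contains the codeword of every point outside $S$. Every point of $S$ lies in $U_1,\ldots,U_k$, $Y$, $T_-$, and $S$, and does not lie in $T_+$. Among the five remaining sets,
\begin{itemize}
\item $q_1$ lies in exactly $Q_1$ and $S_1$,
\item $q_2$ lies in exactly $Q_2$, $S_1$, and $S_2$,
\item $q_3$ lies in exactly $Q_3$ and $S_2$, and
\item any other point of $S$ lies in $S_1$ alone or in $S_2$ alone.
\end{itemize}
Thus every codeword is contained in the codeword of one of the points $0,q_1,q_2,q_3$. These four codewords are pairwise incomparable, which proves the result.
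\end{proof}

\section{Trunks and Arbitrary Convex Sets}\label{sec:arbitrary}

Lemma \ref{lem:full} is not available when the sets need not be closed, so Theorem \ref{thm:arbitrary} requires a different argument. We will use codes in which every pair of nonempty codewords is a trunk. In a realization of such a code, the regions of any two nonempty codewords have a convex union. The next lemma shows that this takes many dimensions.

\begin{lemma}\label{lem:unions}
Let $A_1,\ldots,A_m\subseteq\R^d$ be nonempty, pairwise disjoint convex sets. If the union of any two of them is convex, then $m\le 2d+1$.
\end{lemma}

\begin{proof}
Suppose that two of the sets have the same dimension $e$. Their union is a convex set covered by two $e$-dimensional flats, so it also has dimension $e$. Hence the two sets have the same affine span. In particular, at most one of the sets is a point. It now suffices to show that no three of them have the same dimension $e\ge1$.

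Suppose that $A_1$, $A_2$, and $A_3$ do, and work in their common affine span. The convex sets $A_1$ and $A_2\cup A_3$ are disjoint. So there is a nonconstant affine function $f$ with $f\ge0$ on $A_1$ and $f\le0$ on $A_2\cup A_3$. In the same way, there is a nonconstant affine function $g$ with $g\ge0$ on $A_2$ and $g\le0$ on $A_1\cup A_3$.

The function $f$ is positive on $\inte A_1$ and negative on $\inte A_2$. So the hyperplane $H=\{f=0\}$ meets the open convex set $N=\inte(A_1\cup A_2)$. A point of $N$ with $f>0$ lies in $A_1$, and so has $g\le0$. A point of $N$ with $f<0$ lies in $A_2$, and so has $g\ge0$. By continuity, $g$ vanishes on $N\cap H$, and therefore on $H$. It follows that $g=-\lambda f$ for some $\lambda>0$. But $f$ and $g$ are both nonpositive on $A_3$, so $A_3\subseteq H$. This contradicts $\dim A_3=e$.
\end{proof}

The codes we need are the complements of the cover-free families studied by Erd\H{o}s, Frankl, and F\"uredi \cite{coverfree}. It is well known that such families can be exponentially large. We include the standard deletion argument, and do not try to optimize the base.

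\begin{customthm}{\ref{thm:arbitrary}}
For all sufficiently large $n$ there is a code $\C$ on $n$ neurons with $\adim(\C)\ge 1.08^n$.
\end{customthm}

\begin{proof}[Proof of Theorem \ref{thm:arbitrary}]
Let $N=\lfloor(27/23)^{n/2}\rfloor$. Choose $c_1,\ldots,c_N\subseteq[n]$ at random, putting each neuron in each set independently with probability $2/3$. For distinct indices $i,j,k$, the containment $c_i\cap c_j\subseteq c_k$ has probability $(1-4/27)^n=(23/27)^n$. There are at most $N^3/2$ choices of $\{i,j\}$ and $k$, so some outcome has at most $N/2$ such containments. Discard one index from each of them and relabel. We are left with sets $c_1,\ldots,c_m$, where $m\ge N/2$, such that
\[
c_i\cap c_j\not\subseteq c_k\qquad\text{for all distinct }i,j,k\in[m].
\]
For large $n$ we have $m\ge3$. The displayed condition then implies that no $c_i$ contains another, and that any two of them intersect.

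Let $\C=\{c_1,\ldots,c_m,\emptyset\}$. Then $\Tk_\C(c_i)=\{c_i\}$, and $\Tk_\C(c_i\cap c_j)=\{c_i,c_j\}$ for $i\neq j$. Let $\U$ be any realization of $\C$ by convex sets in $\R^d$, and put $A_i=U_{c_i}$. These convex sets are nonempty and pairwise disjoint, and $A_i\cup A_j=U_{c_i\cap c_j}$ is convex. Lemma \ref{lem:unions} gives $d\ge(m-1)/2\ge(N-2)/4$. Since $\sqrt{27/23}>1.083$, this is at least $1.08^n$ for large $n$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

All three embedding dimensions can be exponential in the number of neurons. For open sets we have determined the maximum up to a factor of two. For closed sets we have determined its exponential growth rate, but a factor of order $\sqrt n$ remains between the bounds in Corollary \ref{cor:extremal}. We expect the lower bound to have the right order.

\begin{conjecture}\label{conj:closed}
Every closed convex code on $n$ neurons has closed embedding dimension $O(2^n/\sqrt n)$.
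\end{conjecture}

By Theorem \ref{thm:four}, this cannot be proved by counting maximal codewords, as we did for open and for arbitrary convex sets. On the other hand, both of our closed constructions use one dimension for each member of an antichain. We do not know how to make several antichains on the same neurons contribute independently.

For arbitrary convex sets the gap is wider. Theorem \ref{thm:arbitrary} and Proposition \ref{prop:arbitraryupper} place the maximum between $1.08^n$ and $\binom{n}{\lfloor n/2\rfloor}+1$ for large $n$.

\begin{question}
Is there a constant $b<2$ such that every code on $n$ neurons has $\adim(\C)=O(b^n)$?
\end{question}

Finally, the codes of Theorem \ref{thm:four} are built around an intersection that must be degenerate. It would be interesting to know whether a large closed embedding dimension can coexist with a small open one.

\begin{question}
Is there a sequence of codes whose open embedding dimensions are bounded, and whose closed embedding dimensions are finite but exponential in the number of neurons?
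\end{question}

\end{document}
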